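\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Endpoint Da Prato--Grisvard estimates]
{A short proof of the endpoint Da Prato--Grisvard estimates for the $K$-method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kr\'ol, Masty{\l}o and Sarnowski extended the Da Prato--Grisvard theorem on
$L^1$- and $L^\infty$-maximal regularity to interpolation spaces of the
$K$-method with general weights. We derive their two theorems in full from one
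elementary inequality for the $K$-functional. The $L^1$-estimates follow from
it by Tonelli's theorem, and the $L^\infty$-estimates by a pointwise bound with
the Hardy--Littlewood maximal function. Neither an equivalent description of
the interpolation norm nor any result of the general theory of maximal
regularity is needed. The proof also identifies the non-increasing time weights
for which the inhomogeneous $L^1$-estimate holds on the half-line for every
generator.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Cauchy problem
\begin{equation}
u'+Au=f \ \text{ on } (0,\tau), \qquad u(0)=x, \tag*{$(CP)_{A,f,x}$}
\end{equation}
for a closed operator $A$ on a complex Banach space $X$ and $0<\tau\le\infty$.
One speaks of \emph{$L^p$-maximal regularity} ($L^p$-m.r.) if, for $x=0$, both
$u'$ and $Au$ are in $L^p$ whenever $f$ is; see \cite[Chapter 17]{HNVW} for the
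theory.

At the endpoints $p=1,\infty$, the theorems of Guerre-Delabri\`ere \cite{GD}
and Baillon \cite{Ba} exclude this property for unbounded generators on
reflexive spaces. Da Prato and Grisvard \cite{DG} showed that interpolation
restores it: if $-\cA$ generates an analytic semigroup $\cT$ on $\cX$, then the
part $A$ of $\cA$ in $(\cX,D_\cA)_{\theta,p}$ has $L^p$-m.r.\ on finite
intervals. Homogeneous estimates on the half-line were obtained by Danchin,
Hieber, Mucha and Tolksdorf \cite{DHMT}, and a duality approach to $p=1$ was
proposed by Ri and Farwig \cite{RF}.

The work closest to ours is that of Kr\'ol, Masty{\l}o and Sarnowski
\cite{KMS}. Their main result \cite[Theorem 3.1]{KMS} treats $p=1$ in the spaces
$K_\Phi(\cX,D_\cA)$, where $\Phi=L^1_w$ and the weight $w$ dominates its own
Stieltjes transform. It comprises inhomogeneous, homogeneous and time-weighted
estimates, and a counterexample on the half-line. Its companion
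\cite[Theorem 3.3]{KMS} treats $p=\infty$. The proofs first pass, by weighted
Hardy inequalities, to a norm expressed through $\cT$. They then use the
Kalton--Portal characterizations \cite{KP} for invertible generators, and
rescaling together with theorems of Dore \cite{Do} for the others. Separate
arguments give the density of the domain and the differentiability of mild
solutions, and the exponential time weight is handled by a renorming based on
the $J$-method.

We prove both theorems without these steps; see Theorems \ref{thm1} and
\ref{thm2}. The point is to estimate the $K$-functional itself. By Lemma
\ref{key}, the function $N(s,y):=K(s,y)/s$ satisfies
\[
N(s,\cA\cT(2t)y)\lesssim \frac{2+t}{s+t}\,N(t,y),\qquad s,t>0 .
\]
The kernel $(s+t)^{-1}$ is the one in the hypothesis on $w$, and the factor
$2+t$ is the only loss. It is harmless on finite intervals and is absorbed by
an exponential time weight. It can be dropped if $\cA$ is invertible, or if
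$N(s,y)$ is replaced with $\|\cA\cT(s)y\|_\cX$. Thus all the $L^1$-estimates are
instances of one computation, which also gives the strong continuity of the
semigroup. The sharp condition \eqref{decay} on the time weight comes out as a
by-product.

Several ingredients are borrowed. Splitting the semigroup into two factors is
the classical device of this subject, and Lemma \ref{key}(i) is the easy half
of the usual semigroup description of real interpolation spaces; see
\cite[Section 2.2]{Lu}. The homogeneous case of \eqref{orbit} is computed in
the proof of \cite[Theorem 3.1(iv)]{KMS}. The passage from orbits to forcing
terms by Tonelli's theorem is the sufficiency argument of
\cite[Theorem 3.6]{KP} and \cite[Theorem 2.8]{KMS}. The Fourier lower bound in
our counterexample is the one used for another purpose in
\cite[Remark 2.29]{KMS}. Dominating a monotone kernel by the maximal function
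is standard \cite[Chapter III]{St}; for that function in the context of maximal
regularity see also \cite{No}. None of the cited results on maximal regularity
is invoked in the proofs.

\section{Preliminaries}

We fix the notation in Subsections 2.1 and 2.2. The inequality on which
everything rests is proved in Subsection 2.3.

\subsection{Strong solutions and maximal regularity}

A \emph{weight} is a measurable function from $\R_+:=(0,\infty)$ to $\R_+$. The
norm of $g$ in $L^p_v$, $p=1,\infty$, is $\|vg\|_{L^p}$, and $L^p_{loc}$ always
refers to $[0,\infty)$. We use the conventions $\infty\cdot0=0$ and
$\infty^0=1$.

A \emph{strong solution} of $(CP)_{A,f,x}$ is a function
$u\in W^{1,1}_{loc}([0,\tau);X)$ with $u(0)=x$ such that $u(t)\in D(A)$ and
$u'(t)+Au(t)=f(t)$ for a.e.\ $t$. The operator $A$ has \emph{$L^p_v$-m.r.}\ on
$(0,\tau)$ if for $x=0$ and each $f\in L^p_v(0,\tau;X)$ there is exactly one
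strong solution, and $u',Au\in L^p_v(0,\tau;X)$. For the time weights
considered below, the closed graph theorem then bounds the norms of $u'$ and
$Au$ by a multiple of the norm of $f$.

We say that $-A$ generates a \emph{bounded analytic semigroup} $T$ if $T$ is a
semigroup which is bounded and holomorphic on a sector around $\R_+$, and its
Laplace transform is $(\lambda+A)^{-1}$. The domain need not be dense. We use
the following textbook facts \cite[Section 3.7]{ABHN}, \cite[Section 2.1]{Lu}.
The operators $T(t)$ commute with $A$ and map $X$ into $D(A)$. One has $T'=-AT$
in $\cL(X)$, the function $tAT(t)$ is bounded, and
$A\int_0^tT(s)y\ud s=y-T(t)y$ for $y\in X$. Finally, $T$ is
\emph{non-degenerate}: if $T(t)y=0$ for all $t>0$, then $y=0$. Put $T(0):=I$ and
\begin{equation}\label{mild}
Uf(t):=\int_0^tT(t-s)f(s)\ud s,\qquad u(t):=T(t)x+Uf(t).
\end{equation}

\begin{lemma}\label{basic}
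Let $-A$ generate a bounded analytic semigroup $T$ on $X$.
\begin{itemize}
\item[(i)] The problem $(CP)_{A,f,x}$ has at most one strong solution.
\item[(ii)] If $AT(\cdot)y\in L^1_{loc}(X)$, then
$T(t)y=y-\int_0^tAT(s)y\ud s$ for all $t>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $z$ be a strong solution with zero data, and let $s<\tau$, $t>s$. The
function $r\mapsto T(t-r)z(r)$ belongs to $W^{1,1}(0,s;X)$ and has derivative
zero. Hence $T(t-s)z(s)=0$ for all $t>s$, and so $z(s)=0$.

(ii) As $\epsilon\to0$, the vector
$T(\epsilon)y=T(t)y+\int_\epsilon^tAT(s)y\ud s$ tends to some $z\in X$. Then
$T(r)z=T(r)y$ for all $r>0$, and so $z=y$.
\end{proof}

\subsection{The interpolation spaces}

From now on $-\cA$ generates a bounded analytic semigroup $\cT$ on a Banach
space $\cX$, and $D_\cA$ is the domain of $\cA$ with the norm
$\|b\|_\cX+\|\cA b\|_\cX$. Set $d:=\|\cA^{-1}\|$ if $0\in\rho(\cA)$, and
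$d:=\infty$ otherwise. Fix $M\ge1$ with $\|\cT(t)\|\le M$ and
$t\|\cA\cT(t)\|\le M$ for all $t>0$. Then
\begin{equation}\label{tT}
t\|\cT(t)\|\le M\min(t,d),\qquad t>0.
\end{equation}
For $y\in\cX$ and $s>0$ let
\[
K(s,y):=\inf\{\|a\|_\cX+s\|b\|_{D_\cA}: y=a+b,\ b\in D_\cA\}.
\]
Given $\Phi=L^1_w$ or $\Phi=L^\infty_w$, the space $X:=K_\Phi(\cX,D_\cA)$
consists of all $y\in\cX$ for which $s\mapsto K(s,y)/s$ lies in $\Phi$, and
$\|y\|_X$ is the norm of this function. It is a Banach space, continuously
embedded in $\cX$ \cite[Section 3.3]{BK}. The \emph{homogeneous part} of the
norm is the seminorm $[y]:=\|\,\|\cA\cT(\cdot)y\|_\cX\|_\Phi$.

We treat $\|\cdot\|_X$ and $[\cdot]$ simultaneously. The symbols $N$, $\kappa$
and $|\cdot|$ have the meaning given in either row of the following table:
\[
\begin{array}{l|ccc}
 & N(s,y) & \kappa(t) & |y|:=\|N(\cdot,y)\|_\Phi\\ \hline
\text{inhomogeneous case} & K(s,y)/s & 2+\min(t,d) & \|y\|_X\\
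\text{homogeneous case} & \|\cA\cT(s)y\|_\cX & 1 & {[y]}
\end{array}
\]

If $B\in\cL(\cX)$ commutes with $\cA$, then $N(s,By)\le\|B\|N(s,y)$, and hence
\begin{equation}\label{comm}
|By|\le\|B\|\,|y|,\qquad y\in X.
\end{equation}
So restriction to $X$ is a linear contraction from the closed subspace of such
operators $B$ into $\cL(X)$. It therefore preserves holomorphy and Laplace
transforms. Consequently, $T:=\cT|_X$ is a bounded analytic semigroup on $X$.
Its generator is $-A$, where $A$ is the \emph{part} of $\cA$ in $X$, that is,
the restriction of $\cA$ to $\{y\in X\cap D(\cA):\cA y\in X\}$.

\subsection{The kernel inequality}

The next lemma does not involve the weight.

\begin{lemma}\label{key}
In both cases, for all $y\in\cX$ and $s,t>0$,
\begin{itemize}
\item[(i)] $\|\cA\cT(t)y\|_\cX\le M N(t,y)$;
\item[(ii)] $\displaystyle N(s,\cA\cT(2t)y)\le M^2\,\frac{\kappa(t)}{s+t}\,N(t,y)$.
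\end{itemize}
\end{lemma}

\begin{proof}
(i) The homogeneous case is trivial. In the other one, note that $y=a+b$ gives
$\|\cA\cT(t)y\|_\cX\le Mt^{-1}\|a\|_\cX+M\|\cA b\|_\cX$.

(ii) Put $z:=\cA\cT(t)y$, so that $\cA\cT(2t)y=\cT(t)z$. By (i), it suffices to
show that
\[
(s+t)N(s,\cT(t)z)\le M\kappa(t)\|z\|_\cX .
\]
In the homogeneous case this follows from $(s+t)\|\cA\cT(s+t)\|\le M$. In the
inhomogeneous case, the two trivial decompositions of $\cT(t)z$ and \eqref{tT}
give
\begin{align*}
sN(s,\cT(t)z)&\le\|\cT(t)z\|_\cX\le M\|z\|_\cX,\\
tN(s,\cT(t)z)&\le t\|\cT(t)z\|_{D_\cA}\le M(\min(t,d)+1)\|z\|_\cX .
\end{align*}
It remains to add these inequalities.
\end{proof}

By (i), $[y]\le M\|y\|_X$. Thus $|\cdot|$ is in both cases a continuous seminorm
on $X$, and the triangle inequality for Bochner integrals holds for it.

\section{The Da Prato--Grisvard theorem for general weights}

The hypotheses on $w$ are expressed through the Stieltjes transform
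\[
\cS g(t):=\int_0^\infty\frac{g(s)}{s+t}\ud s,\qquad t>0.
\]
If $g\ge0$, then $\cS g$ is non-increasing, and it is finite everywhere as soon
as it is finite at one point. The constants $W$ below are those denoted by
$[w]_{P+Q,L^1}$ and $[w]_{P+Q,L^\infty}$ in \cite{KMS}.

\subsection{The case of $L^1$-m.r.}

For a non-increasing weight $v$ and the function $u$ in \eqref{mild}, we
consider the estimate
\begin{equation}\label{est1}
\int_0^\tau\bigl(|u'|+|Au|\bigr)v\ud t+\sup_{0<t<\tau}v(t)|u(t)|
\le C\Bigl(\int_0^\tau|f|\,v\ud t+v(0+)|x|\Bigr),
\end{equation}
with $C$ independent of $f$ and $x$, and the condition
\begin{equation}\label{decay}
\lim_{t\to\infty}\ \sup_{s>0}\frac{v(s+t)}{v(s)}=0 .
\end{equation}

\begin{theorem}\label{thm1}
Let $-\cA$ generate a bounded analytic semigroup on $\cX$, and let $w$ be a
weight with $W:=\esssup\,(\cS w/w)<\infty$. Let $A$ be the part of $\cA$ in
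$X:=K_\Phi(\cX,D_\cA)$, where $\Phi:=L^1_w$.

Then $-A$ generates a bounded analytic $C_0$-semigroup on $X$. Moreover, the
following is true for all $f\in L^1_{loc}(X)$, $x\in X$ and every
non-increasing weight $v$.
\begin{itemize}
\item[(i)] The function $u$ in \eqref{mild} is the unique strong solution of
$(CP)_{A,f,x}$.

\item[(ii)] The estimate \eqref{est1} holds for $\|\cdot\|_X$ if $\tau<\infty$,
with $C$ depending on $\tau$; thus $A$ has $L^1_v$-m.r.\ on finite intervals.
It holds for $[\cdot]$ with $\tau=\infty$. If $[f]\in L^1(\R_+)$, then $[u]$ is
bounded and uniformly continuous on $[0,\infty)$.

\item[(iii)] Let $\cA=-\Delta$ on $\cX=L^1(\R^n)$. If \eqref{decay} fails, for
instance if $v\equiv1$, then $A$ does not have $L^1_v$-m.r.\ on $\R_+$. The
same is true for the part of $-\Delta$ in $B^{2\theta}_{1,1}(\R^n)$,
$0<\theta<1$.

\item[(iv)] If $0\in\rho(\cA)$, then \eqref{est1} holds for $\|\cdot\|_X$ with
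$\tau=\infty$, even with $\|u\|_{L^1_v(\R_+;X)}$ added to its left-hand side.
Thus $A$ has $L^1_v$-m.r.\ on $\R_+$ and $U$ is bounded on $L^1_v(\R_+;X)$.

\item[(v)] If $v$ satisfies \eqref{decay}, for instance if $v(t)=e^{-t}$, then
\eqref{est1} holds for $\|\cdot\|_X$ with $\tau=\infty$. Thus $A$ has
$L^1_v$-m.r.\ on $\R_+$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $y\in X$. Integrating Lemma \ref{key}(ii) against $w(s)\ud s$, we get
\[
|AT(2t)y|\le M^2\kappa(t)\,\cS w(t)\,N(t,y)\le M^2W\kappa(2t)\,w(t)N(t,y)
\]
for a.e.\ $t>0$. Hence, with $L:=2M^2W$,
\begin{equation}\label{orbit}
\int_0^\infty|AT(t)y|\,\frac{\mathrm{d}t}{\kappa(t)}\le L|y| .
\end{equation}
Fix $\tau\in(0,\infty]$ and put
\[
\gamma:=\sup\Bigl\{\kappa(t)\frac{v(s+t)}{v(s)}: s,t>0,\ s+t<\tau\Bigr\}.
\]
Since $v$ is non-increasing, $\gamma\le2+\min(\tau,d)$ in the inhomogeneous case
and $\gamma\le1$ in the homogeneous one. Whenever $\gamma<\infty$,
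\eqref{orbit} gives
\[
\int_0^{\tau-s}|AT(t)y|\,v(s+t)\ud t\le L\gamma\,v(s)|y|,\qquad 0<s<\tau .
\]
Take $y=x$ and let $s\to0$, using monotone convergence. Then take $y=f(s)$ and
integrate in $s$. By Tonelli's theorem, the sum of the two results is
\begin{equation}\label{master}
\int_0^\tau\Bigl(|AT(t)x|+\int_0^t|AT(t-s)f(s)|\ud s\Bigr)v(t)\ud t\le L\gamma R,
\end{equation}
where $R$ denotes the bracket on the right-hand side of \eqref{est1}.

For (i), use \eqref{master} with $\|\cdot\|_X$, $v\equiv1$ and $\tau<\infty$.
It shows that Lemma \ref{basic}(ii) applies to every vector of $X$. In
particular, $T$ is a $C_0$-semigroup. It also shows that $AT(t-s)f(s)$ is
Bochner integrable over $\{0<s<t<\tau\}$. Since $A$ is closed, $u(t)\in D(A)$
for a.e.\ $t$, and
\begin{equation}\label{Au}
Au(t)=AT(t)x+\int_0^tAT(t-s)f(s)\ud s
\end{equation}
is locally integrable. By Fubini's theorem and Lemma \ref{basic}(ii),
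\[
\int_0^tAu\ud s=x-T(t)x+\int_0^t\bigl(f(s)-T(t-s)f(s)\bigr)\ud s
=x+\int_0^tf\ud s-u(t).
\]
So $u$ is a strong solution, and it is the only one by Lemma \ref{basic}(i).

We turn to (ii), (iv) and (v). By \eqref{master} and \eqref{Au},
$\int_0^\tau|Au|v\ud t\le L\gamma R$. Moreover, $u'=f-Au$ and
\[
v(t)|u(t)|\le v(0+)|x|+\int_0^t|u'|\,v\ud s .
\]
Therefore \eqref{est1} holds with $C=3+3L\gamma$ whenever $\gamma<\infty$. We
have seen that this is the case in (ii) and (iv). Under \eqref{decay} there is
$r>0$ with $v(s+r)\le v(s)/2$ for all $s$. Then $v(s+t)\le2^{1-t/r}v(s)$, so
$\gamma<\infty$ in (v) as well. The last claim of (ii) follows from
$[u(t)-u(s)]\le\int_s^t[u']$ and $[u']\in L^1(\R_+)$. The additional term in
(iv) is controlled by $\|u(t)\|_X\le d\|Au(t)\|_X$; see \eqref{comm}.

For (iii), let $G$ be the Gaussian with $\widehat G(\xi)=e^{-|\xi|^2}$. We use
only that $G\in X\hookrightarrow L^1(\R^n)$. This is true for the Besov spaces,
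and it is true for $K_\Phi(\cX,D_\cA)$ because
$K(s,G)/s\le2\|G\|_{D_\cA}/(1+s)$ and $\cS w(1)<\infty$. Suppose that $A$ has
$L^1_v$-m.r.\ on $\R_+$. For $s>0$ let $u$ be the strong solution with $x=0$
and $f=\chi_{(s,s+1)}G$. Then
$\partial_t\widehat u+|\xi|^2\widehat u=\widehat f$, and so
\[
\widehat u(s+t,\xi)=\int_0^1e^{-(t+1-\sigma)|\xi|^2}\ud\sigma\ge e^{-2t|\xi|^2},
\qquad t\ge1 .
\]
Choosing $|\xi|^2=1/(2t)$, we obtain
$\|Au(s+t)\|_{L^1}\ge|\xi|^2\widehat u(s+t,\xi)\ge1/(2et)$ for a.e.\ $t\ge1$.
Hence, for all $r>1$,
\[
\frac{\log r}{2e}\,v(s+r)\le\int_1^r\|Au(s+t)\|_{L^1}\,v(s+t)\ud t
\lesssim\|f\|_{L^1_v(\R_+;X)}\le v(s)\|G\|_X ,
\]
with a constant independent of $s$ and $r$. This implies \eqref{decay}.
\end{proof}

\begin{remark}
(a) Theorem \ref{thm1} contains all of \cite[Theorem 3.1]{KMS}. Assertions
(i)--(iv) of that theorem are the case $v\equiv1$ of (i)--(iv) above, and its
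assertion (vi) is in (v) above. The positive part of its assertion (v) is (ii)
and (iv) for general $v$. The negative part concerns non-increasing log-convex
weights with $\lim_{s\to\infty}v(s+t)/v(s)\ge\epsilon>0$ for a.e.\ $t$. These
violate \eqref{decay}, so (iii) covers them.

(b) By (iii) and (v), a non-increasing weight $v$ gives $L^1_v$-m.r.\ on $\R_+$
for every $\cA$ if and only if it satisfies \eqref{decay}.

(c) Maximal regularity refers to $x=0$, so it is not affected when
$v(0+)=\infty$. For $x\ne0$ the factor $v(0+)$ in \eqref{est1} cannot be
omitted, as $\cA=I$ and $v(t)=1/t$ show.
\end{remark}

\subsection{The case of $L^\infty$-m.r.}

The same lemma gives \cite[Theorem 3.3]{KMS}. The unweighted assertions of that
theorem are the case $\mu=0$ below. For $v(t)=t^\mu$ we consider the estimate
\begin{equation}\label{est2}
\bigl\|\,|u'|+|Au|\,\bigr\|_{L^\infty_v(0,\tau)}
\le C\Bigl(\bigl\|\,|f|\,\bigr\|_{L^\infty_v(0,\tau)}+\min(\tau,d)^\mu|Ax|\Bigr).
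\end{equation}

\begin{theorem}\label{thm2}
Let $-\cA$ generate a bounded analytic semigroup on $\cX$, and let $w$ be a
weight with $W:=\esssup\,w\,\cS(1/w)<\infty$. Let $A$ be the part of $\cA$ in
$X:=K_\Phi(\cX,D_\cA)$, where $\Phi:=L^\infty_w$.

Then $-A$ generates a bounded analytic semigroup on $X$. Moreover, the
following is true for $1<q<\infty$, $f\in L^q_{loc}(X)$ and $v(t)=t^\mu$ with
$0\le\mu<1$.
\begin{itemize}
\item[(i)] If $x\in(X,D_A)_{1-1/q,q}$, then the function $u$ in \eqref{mild} is
the unique strong solution of $(CP)_{A,f,x}$.

\item[(ii)] Let $x\in D(A)$. The estimate \eqref{est2} holds for $\|\cdot\|_X$
if $\tau<\infty$, with $C$ depending on $\tau$, and for $[\cdot]$ if
$\tau=\infty$. When $\mu=0$, its right-hand side also bounds the Lipschitz
constant of $u$ on $[0,\tau)$ with respect to $|\cdot|$. The operator $A$ has
$L^\infty_v$-m.r.\ on finite intervals.

\item[(iii)] Let $x\in D(A)$ and $0\in\rho(\cA)$. Then \eqref{est2} and the
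Lipschitz bound hold for $\|\cdot\|_X$ with $\tau=\infty$, the operator $A$ has
$L^\infty_v$-m.r.\ on $\R_+$, and
\[
\|u\|_{L^\infty_v(\R_+;X)}\lesssim\|f\|_{L^\infty_v(\R_+;X)}+\|x\|_X .
\]
\end{itemize}
\end{theorem}

\begin{proof}
For $0\le g\in L^1_{loc}$ let $\cM g(t):=\sup_{0<h\le t}h^{-1}\int_{t-h}^tg$.
By the Hardy--Littlewood theorem \cite[Chapter I]{St}, $\cM$ is bounded on
$L^q(0,\tau)$. For every non-increasing $k\ge0$,
\begin{equation}\label{layer}
\int_0^{t/2}k(r)g(t-2r)\ud r\le\cM g(t)\int_0^\infty k(r)\ud r .
\end{equation}
Indeed, this is clear for $k=\chi_{(0,h)}$, and $k$ is a superposition of such
functions.

The function $\psi:=\cS(1/w)$ is non-increasing and $\psi\le W/w$ a.e., so
$\cS\psi\le W\psi$. In both cases $N(r,y)\le MN(s,y)$ for $s\le r$. Averaging
over $s\in(0,r)$ gives
\[
N(r,y)\le\frac{M|y|}{r}\int_0^r\frac{\mathrm{d}s}{w(s)}\le2M\psi(r)|y|,
\qquad y\in X.
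\]
Combine this with Lemma \ref{key}(ii), and apply \eqref{layer} to
$k(r)=\psi(r)/(s+r)$. For all $s,t>0$ we get
\begin{align*}
\int_0^tN\bigl(s,\cA\cT(r)f(t-r)\bigr)\ud r
&\le4M^3\kappa(t)\int_0^{t/2}\frac{\psi(r)}{s+r}\,|f(t-2r)|\ud r\\
&\le4M^3W\kappa(t)\,\psi(s)\,\cM|f|(t).
\end{align*}
Now $K(s,\cdot)$ is an equivalent norm on $\cX$, and $\cM\|f\|_X$ is finite
a.e. Hence, for a.e.\ $t$, the integral $\int_0^t\cA\cT(r)f(t-r)\ud r$ converges
absolutely in $\cX$, and it equals $\cA Uf(t)$ because $\cA$ is closed. Taking
the norm of $\Phi$ in the variable $s$, we conclude that, for a.e.\ $t>0$,
\begin{equation}\label{max}
Uf(t)\in D(A)\quad\text{and}\quad|AUf(t)|\le4M^3W^2\kappa(t)\,\cM|f|(t).
\end{equation}

For (i), let first $f=\chi_{(a,\infty)}y$ with $a\ge0$ and $y\in X$. Then
$Uf(t)=\int_0^{t-a}T(r)y\ud r$ and $AUf(t)=y-T(t-a)y$ for $t>a$, so $Uf$ is a
strong solution with initial value $0$. By linearity the same holds for step
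functions. For general $f$ and $\tau<\infty$, take step functions $f_j\to f$ in
$L^q(0,\tau;X)$. Then $Uf_j\to Uf$ pointwise, and by \eqref{max} the sequence
$AUf_j$ converges in $L^q(0,\tau;X)$. Its limit is $AUf$, as $A$ is closed.
Therefore $Uf(t)=\int_0^t(f-AUf)\ud s$, as required.

Next, Lemma \ref{key}(i), applied to $(X,A)$ in place of $(\cX,\cA)$, gives
$\|AT(t)x\|_X\lesssim K(t,x;X,D_A)/t$. This function is in $L^q(\R_+)$ by the
definition of $(X,D_A)_{1-1/q,q}$. Lemma \ref{basic} now completes the proof
of (i).

For (ii) and (iii), note that (i) applies to every $x\in D(A)$, and that
$L^\infty_v\subset L^q_{loc}$ if $\mu q<1$. For $0<t<\tau$ we have
\[
t^\mu\cM|f|(t)\le\frac{1}{1-\mu}\bigl\|\,|f|\,\bigr\|_{L^\infty_v(0,\tau)},
\qquad t^\mu\|\cT(t)\|\le M\min(t,d)^\mu ,
\]
the latter by \eqref{tT}. Since $Au=T(\cdot)Ax+AUf$ and $u'=f-Au$, the estimate
\eqref{est2} follows from \eqref{comm} and \eqref{max} whenever $\kappa$ is
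bounded on $(0,\tau)$. This covers all the cases listed. The Lipschitz bound
follows by integrating $u'$. Finally, if $0\in\rho(\cA)$, then
$\|Uf(t)\|_X\le d\|AUf(t)\|_X$ and $t^\mu\|T(t)x\|_X\le Md^\mu\|x\|_X$, which
gives the last estimate.
\end{proof}

\end{document}
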